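# Exact Solitary Waves of Coupled Nonlinear Dirac Equations: Existence, Uniqueness and the Sharp Coupling Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two nonlinear Dirac fields in 1+1 dimensions with self-couplings $g_1^2,g_2^2$ and cross coupling $g_3^2$, for both scalar-scalar and vector-vector interactions. Khare, Cooper and Saxena found approximate solitary waves of these models for small $g_3^2$. We treat the exact equations for arbitrary masses and frequencies $0<\omega_i<m_i$. When $g_3^2<g_1g_2$, we prove that a nodeless wave containing both fields exists if and only if $g_3^2$ is below two linear thresholds, and that it is then unique. The thresholds obey explicit two-sided bounds, and waves also exist when $g_3^2$ exceeds both. In the vector-vector model the two charges determine the wave at every coupling. When $\omega_1/m_1=\omega_2/m_2$ we settle existence at every coupling and find a family of solutions by quadrature, with unequal masses allowed.

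## I. Introduction

Nonlinear Dirac (NLD) equations in 1+1 dimensions describe extended particles, optical gap solitons and condensates in lattices [1]. The two standard Lorentz invariant interactions are the scalar-scalar (S-S) one of Soler and of Gross and Neveu [2,3] and the vector-vector (V-V) one of Thirring [4]. For a single field the solitary waves are known in closed form [5], and their symmetry and uniqueness follow from a phase plane analysis (see e.g. [6]).

Khare, Cooper and Saxena [7] coupled two such fields. They assumed that the spinor angles keep their uncoupled form and obtained approximate amplitudes. The residuals were small in examples with $g_3^2/g_i^2\le1/10$, or $1/100$ when one wave is double humped. This left open whether exact waves exist, for which couplings, and how many there are. A later paper [8] solved different coupled models, in which the two fields are forced to be proportional. Bags with several levels are known in the large-$N$ massive Gross–Neveu model [9], which has one mass and one coupling. For coupled Schrödinger equations, existence thresholds appear in [10], and uniqueness at equal frequencies is studied in [11,12]. We know of no corresponding results for the models of [7] with general parameters.

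Here we answer these questions for nodeless waves throughout the range $g_3^2<g_1g_2$, where the coupling matrix is positive definite, and we obtain further results at all couplings. Our strategy is to write both models as one first order system for two densities and two angles. Symmetry follows by adapting moving planes [13], and existence by a shooting argument of Ważewski type [14].

For uniqueness we eliminate the angles. This replaces the strongly indefinite Dirac action by a functional of the densities, which every wave turns out to minimize under two constraints. We use the height function of Delgadino, Yan and Yao [15], who discovered that attractive interaction energies are convex in this variable. It was applied to fractional Sobolev energies in [16,17]. The new ingredient is the corresponding inequality for the relativistic kinetic energy.

## II. Scalar-Scalar Interactions

Throughout, $g_1,g_2,g_3>0$ and $0<\omega_i<m_i$. Outside double sums, $j$ is the index different from $i$. The field equations are

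$$(i\gamma^\mu\partial_\mu-m_i)\psi_i+(g_i^2\bar\psi_i\psi_i+g_3^2\bar\psi_j\psi_j)\psi_i=0,\tag{2.1}$$

with $\gamma^0=\sigma_3$ and $\gamma^1=i\sigma_1$. A solitary wave has the form $\psi_i=e^{-i\omega_it}(A_i(x),B_i(x))^T$, with $C^1$ components vanishing at $\pm\infty$. We call it *nodeless* if neither $A_1$ nor $A_2$ has a zero, so that both fields are present. Waves that differ by a translation and constant phases are identified. Put

$$\delta_i=m_i-\omega_i,\quad \beta_i=\sqrt{m_i^2-\omega_i^2},\quad G=\begin{pmatrix}g_1^2&g_3^2\\ g_3^2&g_2^2\end{pmatrix},\quad \rho_i=\bar\psi_i\psi_i,\quad V=G\rho .$$

Then

$$A_i'=-(m_i+\omega_i-V_i)B_i,\qquad B_i'=-(m_i-\omega_i-V_i)A_i.\tag{2.2}$$

The current $\mathrm{Im}(A_i^*B_i)$ is constant and hence zero. Since (2.2) has real coefficients, a constant phase makes $A_i$ and $B_i$ real.

For a nodeless wave take $A_i>0$ and $\theta_i=\arctan(B_i/A_i)$. Then

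$$\theta_i'=\omega_i-(m_i-V_i)\cos2\theta_i,\qquad [\ln(A_i^2+B_i^2)]'=-2(m_i-V_i)\sin2\theta_i .$$

Because $V_i\to0$, the angle tends at each end to a zero of $\omega_i-m_i\cos2\theta$. Decay selects $\theta_i(\pm\infty)=\pm\frac12\arccos(\omega_i/m_i)$. At $\theta_i=\pm\pi/4$ we have $\theta_i'>0$, so these values can only be crossed upward and are never reached. Thus $\rho_i>0$, and we can write $A_i=\sqrt{\rho_i}\cosh a_i$, $B_i=\sqrt{\rho_i}\sinh a_i$.

Nodeless waves are therefore exactly the solutions, with $\rho_i>0$, of

$$\rho_i'=-f_i'(a_i)\rho_i,\qquad a_i'=f_i(a_i)-\delta_i+V_i,\qquad a_i(\pm\infty)=\pm c_i,\tag{2.3}$$

where

$$f_i(a)=\omega_i(\cosh2a-1),\qquad \cosh2c_i=m_i/\omega_i,\quad c_i>0 .$$

Only the following properties of $f_i$ will be used.

- **(P1)** $f_i$ is smooth and even, and $f_i(0)=0$. It has $f_i''>0$ on a symmetric open interval $J$ containing $c_i$ and the values of $a_i$. Also $f_i(c_i)=\delta_i$ and $f_i'(c_i)=2\beta_i$.
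- **(P2)** $f_i/f_i'$ is increasing on the positive half of $J$.
- **(P3)** $f_1'(vc_1)/f_2'(vc_2)$ is monotone for $0<v\le1$.

Here $J=\mathbb R$ and $f_i/f_i'=\frac12\tanh a$. Property (P3) holds because $z\coth z$ is monotone for $z>0$.

The single-field wave [5] satisfies

$$(a_i^0)'=\delta_i-f_i(a_i^0)=\tfrac12g_i^2\rho_i^0,\qquad a_i^0(0)=0,\tag{2.4}$$

with $\rho_i^0=2\beta_i^2/[g_i^2(m_i+\omega_i\cosh2\beta_ix)]$. The angle of an infinitesimal field $i$ in the well $b\rho_j^0$ obeys

$$a'=f_i(a)-\delta_i+b\rho_j^0(x),\qquad a(0)=0.\tag{2.5}$$

We show below that there is exactly one $b=b_i>0$ for which $a$ increases to $c_i$ as $x\to\infty$. This *threshold* is the coupling at which the well has a nodeless bound state of frequency $\omega_i$.

**Theorem 1.**

(a) Every nodeless wave has, after translation, $\rho_i$ even, $a_i$ odd and $a_i'>0$.

(b) The ratio $b_i/g_j^2$ lies in the closed interval with endpoints

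$$\frac12\Big(\frac{c_i}{c_j}+\frac{\delta_i}{\delta_j}\Big)\qquad\text{and}\qquad\frac{c_i}{2c_j}\Big(1+\frac{\beta_i}{\beta_j}\Big).\tag{2.6}$$

(c) A nodeless wave exists if $g_3^2<\min(b_1,b_2)$ or $g_3^2>\max(b_1,b_2)$.

(d) If $g_3^2<g_1g_2$, a nodeless wave exists if and only if $g_3^2<\min(b_1,b_2)$, and it is then unique.

### A. Conservation Laws

The quantity $\sum_i\rho_i(f_i-\delta_i)+\frac12\rho\cdot G\rho$ is constant along the differential equations (2.3), and it vanishes for a solitary wave. Its vanishing is equivalent to either of the identities

$$\sum_i\rho_i\big(\delta_i-f_i(a_i)\big)=\tfrac12\rho\cdot G\rho,\qquad \sum_i\rho_ia_i'=\tfrac12\rho\cdot G\rho.\tag{2.7}$$

For each field separately, differentiation gives

$$(\rho_ia_i')'=\rho_iV_i'.\tag{2.8}$$

The approximation of [7] sets each $K_i=\rho_i(a_i'+f_i-\delta_i)$ to zero, whereas (2.7) gives only $K_1+K_2=0$. By (2.8),

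$$K_1'=g_3^2(\rho_1\rho_2'-\rho_1'\rho_2).$$

So $K_i\equiv0$ forces $\rho_1\propto\rho_2$ as well as $a_i=a_i^0$. Then $\rho_1^0\propto\rho_2^0$, which means $m_1=m_2$ and $\omega_1=\omega_2$. The approximation is exact only in that case.

### B. Shape of the Solutions

We prove (a). The letter $\nu$ will denote a difference quotient of $f_i$.

The densities decay exponentially. The function $a_i-c_i$ tends to zero and satisfies $(a_i-c_i)'=\nu(a_i-c_i)+V_i$, with $\nu\to2\beta_i>0$. Integrating from $+\infty$ shows that it too decays exponentially. The same holds for $a_i+c_i$ at $-\infty$. Hence $\ln\rho_i+2\beta_i|x|$ is bounded.

For $x\ge\lambda$ define

$$d_i=\ln\frac{\rho_i(2\lambda-x)}{\rho_i(x)},\qquad e_i=a_i(x)+a_i(2\lambda-x),\qquad W_i=V_i(2\lambda-x)-V_i(x).$$

By (P1), $d_i'$ has the sign of $e_i$. Also $e_i'=\nu e_i-W_i$, with $\nu\to2\beta_i$ and $e_i\to0$. Therefore

$$e_i(x)=\int_x^\infty \exp\Big(-\int_x^y\nu\Big)W_i(y)\,dy.\tag{2.9}$$

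Call $\lambda$ *good* if $d_1,d_2\ge0$ on $[\lambda,\infty)$. This is a closed condition. For good $\lambda$ we have $W_i\ge0$, so $e_i\ge0$ and $d_i$ is nondecreasing. There are then two alternatives.

1. Both $d_i$ vanish identically.
2. Both $W_i$ are positive for large $x$. By (2.9), $e_i>0$ on all of $[\lambda,\infty)$, and $d_i$ is strictly increasing.

In the second case all nearby values of $\lambda$ are good. On $[\lambda+1,\infty)$ this holds because $d_i\ge d_i(\lambda+1)>0$ and $\partial_\lambda d_i$ is bounded. On the remaining compact interval, $e_i>0$ persists and $d_i$ starts from zero.

All large $\lambda$ are good. To see this, choose $R>0$ with $a_i>0$ on $[R,\infty)$. If $2\lambda-x\ge R$, then $d_i\ge0$ by monotonicity. Otherwise $d_i\ge4\beta_i(\lambda-R)-\text{const}$. Very negative $\lambda$ are not good, since good values satisfy $2a_i(\lambda)=e_i(\lambda)\ge0$.

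Let $\lambda_0$ be the least number such that every $\lambda\ge\lambda_0$ is good, and translate it to $0$. The first alternative must hold there, so $\rho_i$ is even and $a_i$ is odd. A decaying function has only one centre of symmetry, so the second alternative holds for every $\lambda>0$. Thus $a_i>0$ and $\rho_i'<0$ for $x>0$.

Finally, (2.8) gives $\rho_ia_i'=\int_x^\infty\rho_i|V_i'|\,dy$ for $x\ge0$. Consequently

$$\tfrac12g_i^2\rho_i<a_i'<\tfrac12g_i^2\rho_i+g_3^2\rho_j.\tag{2.10}$$

This proves (a). In particular $\bar\psi_i\psi_i$ is log-concave, even when the charge density has two humps.

### C. The Thresholds

Consider an angle with $a(0)=0$. We say that it *overshoots* when it reaches $c_i$, and *stalls* when $a'\le0$. Let $X\in[0,\infty]$ be the first point at which either event occurs. If $X=\infty$ and the potential tends to zero, then $a$ increases to a zero of $f_i-\delta_i$, which must be $c_i$.

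For (2.5), with $V=b\rho_j^0$, both events are *strict*, in the following sense.

- At an overshoot $a'=V>0$, so $a>c_i$ immediately afterwards.
- At a stall $a'<0$ immediately afterwards. For $X>0$ this follows from $a''=V'<0$. For $X=0$, either $a'(0)<0$, or $a'(0)=a''(0)=0$ and $a'''(0)=V''(0)<0$.

Hence the sets of $b>0$ that produce each event first are open and disjoint. Small $b$ stall at $x=0$. If $b\rho_j^0(1)>\delta_i+c_i$, an overshoot occurs before $x=1$. By connectedness some $b_i$ has $X=\infty$. Call its solution $\bar a$.

For any other $b$ we have, up to $X$,

$$(a-\bar a)'=\nu(a-\bar a)+(b-b_i)\rho_j^0,\qquad\nu\ge0 .$$

So $a-\bar a$ moves monotonically away from zero, with the sign of $b-b_i$. This excludes $X=\infty$. It also excludes a stall for $b>b_i$ and an overshoot for $b<b_i$. Thus $b_i$ is unique, **larger $b$ overshoot, and smaller $b$ stall**.

To prove (b), take $\hat a=(c_i/c_j)a_j^0$. By (2.4) it solves (2.5) with $b$ replaced by

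$$q=\frac{g_j^2}{2}\Big[\frac{c_i}{c_j}+R(u)\Big],\qquad R(u)=\frac{\int_u^1c_if_i'(vc_i)\,dv}{\int_u^1c_jf_j'(vc_j)\,dv},\qquad u=\frac{a_j^0(x)}{c_j}.$$

The difference $\bar a-\hat a$ vanishes at $0$ and at $\infty$. The same comparison therefore shows that $b_i-q$ cannot have a strict sign everywhere.

The function $R(u)$ is a weighted mean over $[u,1]$ of the ratio of the integrands, and this ratio is monotone by (P3). So $R$ is monotone, and it lies between $R(0)=\delta_i/\delta_j$ and $R(1^-)=c_i\beta_i/(c_j\beta_j)$. This gives (2.6).

### D. Exact Solution

We prove (c). For $0\le\tau\le1$, solve the differential equations (2.3) with

$$a_1(0)=a_2(0)=0,\qquad \rho(0)=r(\tau)\,(\tau,1-\tau),$$

where $r(\tau)>0$ is fixed by (2.7). Let $X$ be the first point at which either angle overshoots or stalls. Up to $X$ the solution is bounded and the densities are nonincreasing. If $X=\infty$ they decay exponentially, and for $0<\tau<1$ reflection gives a nodeless wave.

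When $X<\infty$, classify the event as follows:

- type I: $a_1$ overshoots or $a_2$ stalls;
- type II: $a_2$ overshoots or $a_1$ stalls.

These types are mutually exclusive. One angle cannot do both at once, because $a_i'=V_i>0$ at an overshoot. The first identity in (2.7) forbids two simultaneous overshoots, and the second forbids two simultaneous stalls.

The events are again strict. For $X>0$ we have $V_i'(X)<0$. If $X=0$ and $a_i'(0)=0$, then $\rho_ja_j'>0$ at $0$ by (2.7), and

$$V_i''(0)=-g_3^2f_j''(0)\rho_j(0)a_j'(0)<0 .$$

Events of the other type are ruled out on $[0,X+\epsilon]$ by strict inequalities. By continuous dependence, each type occupies a relatively open subset of $[0,1]$.

At $\tau=1$ we have $\rho=(\rho_1^0,0)$. The angle $a_1$ has no event, and $a_2$ solves (2.5) with $b=g_3^2$. The type is I if $g_3^2<b_2$ and II if $g_3^2>b_2$. Likewise, at $\tau=0$ the type is II if $g_3^2<b_1$ and I if $g_3^2>b_1$.

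Under either hypothesis of (c) the endpoints have different types. Since $[0,1]$ is connected, some $\tau\in(0,1)$ has $X=\infty$.

### E. A Minimum Principle

From now on all $x$ integrals without limits run over $(0,\infty)$. A *profile* for field $i$ is a positive function $\rho$ on $[0,\infty)$ satisfying $\rho'=-p\rho$, where $p=f_i'(a)$, $a\in C^1$, $a(0)=0$, $a'>0$ and $a(\infty)\in J$. By (a), the densities of nodeless waves are profiles. Define

$$T_i[\rho_i]=\int\rho_i\,(ap-f_i(a))\,dx,\qquad \langle\rho,\tilde\rho\rangle=\int\rho\cdot G\tilde\rho\,dx,\qquad E[\rho]=\sum_iT_i[\rho_i]-\tfrac12\langle\rho,\rho\rangle .$$

**Proposition.** Let $\rho$ be a nodeless wave, and let $\tilde\rho_i$ be profiles with $\int\tilde\rho_i=\int\rho_i=N_i$. Then $E[\tilde\rho]\ge E[\rho]$, with equality only if $\tilde\rho=\rho$. This holds for every $g_3>0$, and also for the single-field problem.

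*Proof.* We suppress the field index in Steps 1 and 2.

*Step 1: height functions.* The function

$$s(x)=x\rho(x)+\int_x^\infty\rho\,dy,\qquad ds=-x\rho p\,dx,$$

decreases from $N$ to $0$. Let $x(s)$ be its inverse, and let $h(s)=\rho(x(s))$ be the height function of [15]. With dots denoting $d/ds$,

$$\dot h=\frac1x,\qquad \ddot h=\frac1{x^3\rho p},\qquad p=\frac{\dot h^3}{h\ddot h}.\tag{2.11}$$

Define $\tilde h$ from $\tilde\rho$ in the same way. Put $w=\tilde h-h$, and let $\xi,\eta,\zeta$ be the ratios of $\tilde h$ to $h$, of their first derivatives, and of their second derivatives.

These positive ratios are bounded on $(0,N)$. As $s\to N$ we have $N-s\sim\rho(0)p'(0)x^3/3$ and $p\sim p'(0)x$. As $s\to0$ we have $s\sim x\rho$ and $x\sim|\ln s|/p(\infty)$. By (2.11), each ratio has a finite limit at both ends.

*Step 2: kinetic energy.* Regard $n=f/f'$ and $\ell=a-n$ as functions of $p$. Then

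$$T=\int_0^N\dot h\,\ell(p)\,ds,\qquad \frac{d\ell}{dp}=\frac np,\qquad \frac{\tilde p}{p}=\frac{\eta^3}{\xi\zeta}.$$

Since $n$ is increasing by (P2),

$$\ell(\tilde p)-\ell(p)\ge n(p)\ln\frac{\tilde p}{p}\ge3n(p)\Big[1-\Big(\frac p{\tilde p}\Big)^{1/3}\Big].$$

Multiply by $\eta$ and use $3(\xi\zeta)^{1/3}\le1+\xi+\zeta$. This gives

$$\eta\,\ell(\tilde p)-\ell(p)\ge(a+2n)(\eta-1)-n(\xi-1)-n(\zeta-1),$$

and equality requires $\xi=\zeta=1$. Multiplying by $\dot h$ and integrating,

$$T[\tilde\rho]-T[\rho]\ge\int_0^N\Big[(a+2n)\dot w-\frac{n}{x\rho}\,w-x^2\rho f\,\ddot w\Big]ds.\tag{2.12}$$

Each term is a bounded multiple of $\dot h$, so it is integrable.

Let $\Gamma(x)=\int_0^xf(a)\,dy$. Equation (2.3) gives

$$\dot\Gamma=-\frac{n}{x\rho},\qquad \frac{d}{ds}(x^2\rho f)=-2n+x(\delta-V),\qquad a-\Gamma=\int_0^x(V-\delta)\,dy .$$

Integrate the last two terms of (2.12) by parts. The boundary terms are $\Gamma\rho(\xi-1)$ and $x\rho f(\eta-1)$, and both vanish at both ends. We obtain

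$$T[\tilde\rho]-T[\rho]\ge\Lambda:=\int_0^N\Big[\int_0^{x}V\,dy-xV(x)\Big]_{x=x(s)}\dot w\,ds,\tag{2.13}$$

with equality only if $\tilde h=h$, that is, $\tilde\rho=\rho$.

*Step 3: interaction energy.* The layer representation $\rho(y)=\int_0^N\mathbf 1_{\{y<x(s)\}}\dot h\,ds$ gives, for any indices $i,k$,

$$\int\rho_i\rho_k\,dx=\iint\min\big(\dot h_i(s),\dot h_k(s')\big)\,ds\,ds' .$$

Where $x_k(s')<x_i(s)$, the minimum equals $\dot h_i(s)$. On that set, passing to $\tilde\rho$ increases the minimum by at most $\dot w_i(s)$. The symmetric statement holds where $x_i(s)<x_k(s')$, and ties have measure zero.

The set $\{s':x_k(s')<x\}$ has measure

$$N_k-s_k(x)=\int_0^x\rho_k\,dy-x\rho_k(x).$$

Summing against the symmetric, positive entries $G_{ik}$ therefore gives

$$\tfrac12\langle\tilde\rho,\tilde\rho\rangle-\tfrac12\langle\rho,\rho\rangle\le\sum_i\Lambda_i .$$

Together with (2.13), this proves the Proposition. ∎

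### F. Uniqueness and Nonexistence

Let $g_3^2<g_1g_2$. Then $G$ is positive definite, and $\|\rho\|^2=\langle\rho,\rho\rangle$ defines a norm. Introduce the action

$$S[\rho]=E[\rho]+\sum_i\delta_i\int\rho_i\,dx .$$

If a profile satisfies $a'=f_i(a)-\delta_i+U$, then $\int\rho ap\,dx=\int\rho a'\,dx$, and so

$$T_i[\rho]+\delta_i\int\rho\,dx=\int\rho\,U\,dx.\tag{2.14}$$

Write $\mu\rho=(\mu_1\rho_1,\mu_2\rho_2)$ for constants $\mu_i\ge0$. Since $T_i[\mu_i\rho_i]=\mu_iT_i[\rho_i]$, every wave satisfies

$$S[\mu\rho]=\langle\mu\rho,\rho\rangle-\tfrac12\|\mu\rho\|^2=S[\rho]-\tfrac12\|\mu\rho-\rho\|^2.\tag{2.15}$$

*Uniqueness.* Let $\rho$ and $\tilde\rho$ be nodeless waves with the same frequencies. Choose $\mu$ so that $\mu\tilde\rho$ has the same integrals as $\rho$. The Proposition and (2.15) give

$$S[\rho]\le S[\mu\tilde\rho]\le S[\tilde\rho].$$

Exchanging the two waves shows that equality holds throughout. Then $\mu=(1,1)$ by (2.15), and $\tilde\rho=\rho$ by the Proposition. The densities determine the angles through (2.3).

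*Nonexistence.* Suppose that $g_3^2\ge b_2$ and that a nodeless wave $\rho$ exists. The case $g_3^2\ge b_1$ is symmetric. Put $\rho^*=(\rho_1^0,0)$, and choose $\mu_1$ with $\mu_1\int\rho_1=\int\rho_1^0$. The single-field Proposition and (2.15) give

$$S[\rho^*]\le S[(\mu_1\rho_1,0)]<S[\rho].\tag{2.16}$$

Let $\chi$ be a profile for field 2 whose angle is the threshold solution $\bar a$ of (2.5). Choose a pair $\tilde\rho$ of multiples of $\rho_1^0$ and $\chi$ with the same integrals as $\rho$. Apply (2.14) with $U=g_1^2\rho_1^0$ for field 1, and with $U=b_2\rho_1^0\le g_3^2\rho_1^0$ for field 2. With the Proposition this gives

$$S[\rho]\le S[\tilde\rho]\le\langle\tilde\rho,\rho^*\rangle-\tfrac12\|\tilde\rho\|^2\le\tfrac12\|\rho^*\|^2=S[\rho^*].$$

This contradicts (2.16), and Theorem 1 is proved. ∎

When the wave in (d) exists, a single value of $\tau$ separates the two types in Sec. II D. Bisection in $\tau$ therefore converges to its exact initial data.

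As an illustration, take the S-S examples of [7], which have $g_1=g_2=1$, $m_1=1$ and $m_2=\omega_1=9/10$. Evaluating (2.6) gives $b_2>1$ in both cases, and

$$0.559<b_1<0.567\quad(\omega_2=7/10),\qquad 0.200<b_1<0.216\quad(\omega_2=3/10).$$

There is exactly one nodeless wave for $g_3^2<b_1$, and none for $b_1\le g_3^2<1$. The second example is the double humped case, for which [7] needed $g_3^2\le1/100$.

## III. Vector-Vector Interactions

The field equations are now

$$(i\gamma^\mu\partial_\mu-m_i)\psi_i+\big(g_i^2\bar\psi_i\gamma_\mu\psi_i+g_3^2\bar\psi_j\gamma_\mu\psi_j\big)\gamma^\mu\psi_i=0.\tag{3.1}$$

### A. Conservation Laws

Each current is separately conserved, so both spatial currents vanish for a solitary wave. With $\rho_i=\psi_i^\dagger\psi_i$ and $V=G\rho$,

$$A_i'=-(m_i+\omega_i+V_i)B_i,\qquad B_i'=-(m_i-\omega_i-V_i)A_i .$$

As before, the components can be taken real. Setting $A_i=\sqrt{\rho_i}\cos a_i$ and $B_i=\sqrt{\rho_i}\sin a_i$ yields (2.3) with

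$$f_i(a)=m_i(1-\cos2a),\qquad \cos2c_i=\omega_i/m_i,\quad 0<c_i<\pi/4 .$$

The limits $\pm c_i$ follow as in Sec. II. At $a_i=\pm\pi/4$ we have $a_i'=\omega_i+V_i>0$, so a nodeless wave stays in $J=(-\pi/4,\pi/4)$. Thus (P1) holds. Property (P2) holds because $f_i/f_i'=\frac12\tan a$, and (P3) because $z\cot z$ is monotone on $(0,\pi/2)$.

The single-field density is $\rho_i^0=2\beta_i^2/[g_i^2(\omega_i+m_i\cosh2\beta_ix)]$. Hence **the conservation laws, the Proposition and Theorem 1 all hold for the V-V model**, with these $f_i$, $c_i$ and $\rho_i^0$.

### B. Exact Solution with Given Charges

In this model the charges are $Q_i=\int_{-\infty}^\infty\rho_i\,dx=2N_i$, and $f_i$ does not involve the frequency. This gives a classification valid at every coupling.

**Theorem 2.** Fix the masses and couplings of the V-V model, and let the frequencies range over $0<\omega_i<m_i$. There is at most one nodeless wave with given charges $Q_1,Q_2>0$. There is exactly one if

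$$g_i^2Q_i+2g_3^2Q_j\le\pi\qquad(i=1,2).\tag{3.2}$$

Every nodeless wave satisfies

$$\tfrac12g_i^2Q_i<\arccos(\omega_i/m_i)<\tfrac12g_i^2Q_i+g_3^2Q_j.\tag{3.3}$$

*Proof.* Neither $E$ nor the class of profiles depends on the frequencies. Applying the Proposition in both directions, two waves with equal charges have equal densities. By (2.3) they also have equal angles and frequencies. Integrating (2.10) gives (3.3).

For existence, continue $f_i$ beyond $|a|=\pi/4$ by its tangent lines. The result is $C^2$ and convex, with $|f_i'|\le2m_i$. For any $\delta_i\ge0$, define $c_i\ge0$ by $f_i(c_i)=\delta_i$. Shoot from $a_i(0)=0$ and $\rho_i(0)=r_i>0$, with

$$\delta_1r_1=\tfrac12\tau\,r\cdot Gr,\qquad \delta_2r_2=\tfrac12(1-\tau)\,r\cdot Gr,\qquad 0\le\tau\le1 .$$

Then (2.7) holds, and the classification of Sec. II D applies. At $\tau=0$ we have $c_1=0$, so $X=0$ and the type is I. At $\tau=1$ we have $X=0$ and the type is II.

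Because the events are strict, $X$ is a continuous function of $(r,\tau)$ with values in $[0,\infty]$. Set $Z=1/(1+X)$ for type I, $Z=-1/(1+X)$ for type II, and $Z=0$ for $X=\infty$. Then $Z$ is continuous.

The integrals $M_i=\int_0^X\rho_i\,dx$ are also continuous. Near a parameter value with $X=\infty$, we have $a_i(x)\ge a_i(1)\ge\text{const}>0$ on $[1,X)$, which gives a common exponential bound on $\rho_i$.

If $X=\infty$, then (2.8) again gives (2.10), so $a_i(x)\ge\frac12g_i^2\int_0^x\rho_i$. Inserting this in $r_i=\int\rho_if_i'(a_i)\,dx$ gives

$$\frac2{g_i^2}f_i\big(\tfrac12g_i^2M_i\big)\le r_i\le2m_iM_i .$$

With $N_i=Q_i/2$, choose

$$0<r_i^-<\frac2{g_i^2}f_i\big(\tfrac12g_i^2N_i\big),\qquad r_i^+>2m_iN_i .$$

Whenever $X=\infty$, we then have $M_i<N_i$ at $r_i=r_i^-$ and $M_i>N_i$ at $r_i=r_i^+$.

On the box $[r_1^-,r_1^+]\times[r_2^-,r_2^+]\times[0,1]$, consider the map

$$(r_1,r_2,\tau)\mapsto(r_1+N_1-M_1,\ r_2+N_2-M_2,\ \tau+Z),$$

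followed by projection onto the box. Brouwer's theorem gives a fixed point. It cannot have $\tau=0$ or $1$, where $Z=1$ and $Z=-1$ respectively. So $0<\tau<1$ and $Z=0$, that is, $X=\infty$. The inequalities above now exclude the faces $r_i=r_i^\pm$. Hence $M_i=N_i$.

Finally, (2.10) and (3.2) give $c_i<\frac12g_i^2N_i+g_3^2N_j\le\pi/4$. The modification of $f_i$ is therefore never used, and $\omega_i=m_i\cos2c_i$ lies in $(0,m_i)$. ∎

## IV. Equal Frequency to Mass Ratios

Suppose that $\omega_1/m_1=\omega_2/m_2=\Omega$ in either model. Then $f_i=m_iF$ with a common function $F$, and $c_1=c_2$. The two values in (2.6) coincide, so

$$b_i=g_j^2\,\frac{m_1+m_2}{2m_j}.\tag{4.1}$$

**Theorem 3.** In this case, for every $g_3>0$, a nodeless wave exists if and only if

$$(g_3^2-b_1)(g_3^2-b_2)>0\qquad\text{or}\qquad g_3^2=b_1=b_2 .$$

When $g_3^2=b_1=b_2$, the nodeless waves form the one-parameter family

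$$\rho_i=r_ie^{-m_iz},\qquad a_1=a_2=a,\qquad F(a)=1-\Omega-D(z),$$

$$D(z)=\frac{g_3^2}{m_1+m_2}\big(r_1e^{-m_1z}+r_2e^{-m_2z}\big).$$

Here $r_1,r_2>0$ are subject only to $D(0)=1-\Omega$, the angle $a$ has the sign of $x$, and $z\ge0$ is given by

$$|x|=\int_0^z\frac{dz'}{2\sqrt{(1-D)^2-\Omega^2}}\ \ \text{(S-S)},\qquad |x|=\int_0^z\frac{dz'}{2\sqrt{1-(\Omega+D)^2}}\ \ \text{(V-V)}.\tag{4.2}$$

*Proof.* Put $P=m_1\rho_1+m_2\rho_2$. Subtract the two angle equations and use the first identity in (2.7). This gives

$$P\,(a_1-a_2)'=m_1m_2(\rho_1+\rho_2)\,[F(a_1)-F(a_2)]+\Phi,\tag{4.3}$$

where $\Phi=P(V_1-V_2)-\frac12(m_1-m_2)\rho\cdot G\rho$. Expanding and using (4.1),

$$\Phi=m_1(b_2-g_3^2)\rho_1^2+m_2(g_3^2-b_1)\rho_2^2+\frac{2m_1m_2}{m_1+m_2}(b_2-b_1)\rho_1\rho_2 .$$

Suppose $b_1\ne b_2$ and $g_3^2$ lies in the closed interval between them. Then $\Phi$ has a strict sign. For $x\ge0$, the first term on the right of (4.3) is a nonnegative multiple of $a_1-a_2$. So $a_1-a_2$ moves monotonically away from its initial value $0$. It cannot return to $0$ at infinity, and no wave exists. Outside that closed interval, Theorem 1(c) applies.

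If $g_3^2=b_1=b_2$, then $\Phi\equiv0$, and (4.3) gives $a_1\equiv a_2$ for every $\tau$ in Sec. II D. Any event would then be of both types, which is impossible. So every $\tau\in(0,1)$ gives a wave, and by Theorem 1(a) there are no others.

Put $z=\int_0^xF'(a)\,dy$, so that $\rho_i=r_ie^{-m_iz}$. In the present case

$$\rho\cdot G\rho=\frac{2g_3^2}{m_1+m_2}\,P\,(\rho_1+\rho_2),$$

and (2.7) becomes $F(a)=1-\Omega-D$. Expressing $dz/dx=F'(a)$ in terms of $D$ gives (4.2). ∎

For $m_1=m_2$ this family occurs at $g_1=g_2=g_3$. Hence the strict inequality $g_3^2<g_1g_2$ in Theorem 1(d) cannot be relaxed.

The V-V example of [7] has $g_1=g_2=m_1=1$, $m_2=\omega_1=1/2$ and $\omega_2=1/4$, so it falls under Theorem 3. A nodeless wave exists exactly when $g_3^2<3/4$ or $g_3^2>3/2$, and it is unique in the first range.

## V. Nonrelativistic Limit

Let $\omega_i\to m_i$ with $\beta_i/\beta_j$ fixed. In both models $\beta_i\sim2m_ic_i$ and $\delta_i\sim2m_ic_i^2$. The two bounds in (2.6) then have the same limit, and

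$$b_i\to\frac{g_j^2m_j}{2m_i}\,\frac{\beta_i}{\beta_j}\Big(1+\frac{\beta_i}{\beta_j}\Big).$$

This is the ground state condition for the $\mathrm{sech}^2$ well in the limiting Schrödinger system. For $\beta_1=\beta_2$ it gives $b_i\to g_j^2m_j/m_i$. These are the couplings at which one amplitude of the first pulse solution in [7] vanishes in the same limit.

## VI. Conclusions

For both coupled NLD models we have replaced the small-coupling approximation of [7] by results on the exact equations, valid for all masses and all $0<\omega_i<m_i$. When the coupling matrix is positive definite, the nodeless waves are completely classified: there is one below the threshold $\min(b_1,b_2)$ and none at or above it. In the V-V model the charges determine the wave at any coupling. For equal ratios $\omega_i/m_i$, existence is decided at any coupling.

For $g_3^2\ge g_1g_2$, two questions remain in general: uniqueness at fixed frequencies, and existence between the two thresholds when the ratios $\omega_i/m_i$ differ. We have not treated waves with nodes. The Proposition concerns the reduced density functional and makes no claim about dynamical stability.
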